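\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
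\newcommand{\bs}{\backslash}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Sat}{\mathrm{Sat}}\newcommand{\sh}{\mathrm{sh}^{1/2}}
\newcommand{\gd}{\check{\mathfrak g}}\newcommand{\nd}{\check{\mathfrak n}}
\newcommand{\gt}{\tilde{\check{\mathfrak g}}}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}\DeclareMathOperator{\RMod}{RMod}

\title[Tamely ramified relative Langlands via Bott--Samelson kernels]
{On the tamely ramified local relative Langlands conjecture via Bott--Samelson kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

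\begin{abstract}
For a smooth affine spherical variety whose generic Borel stabilizer is
connected, Lin, Pham and Yu deduced Devalapurkar's tamely ramified local
relative Langlands conjecture from the unramified conjecture of Ben-Zvi,
Sakellaridis and Venkatesh. We give a short proof of their theorem in the same
generality. Bott--Samelson kernels generate the Iwahori-equivariant category of
the affine Grassmannian, and they have adjoints. These two facts replace the
theorem of Campbell and Dhillon, the comparison of renormalized tensor products,
and the trace argument in the original proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relative Langlands program \cite{SV17} describes harmonic analysis on a
spherical $G$-variety $X$ in terms of the dual group $\check G$. In the
formulation of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}, the description
is governed by a graded Hamiltonian $\check G$-variety $\check M$ dual to
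$T^*X$.

\subsection{The unramified local conjecture}
Let $G$ be a connected complex reductive group with Borel subgroup $B$, and let
$I\subset K=L^+G$ be the corresponding Iwahori subgroup. Throughout, $X$ is a
smooth affine spherical $G$-variety whose open $B$-orbit has connected
stabilizers. Its dual $\check M$ is affine and has a graded moment map
$\check M\to\gd^*(2)$ \cite[\S\S3.4, 4]{BZSV}.

The basic object $\IC_0\in\cD_c(K\bs LX)$ is the direct image of the dualizing
sheaf of $L^+X$. Under the spherical Hecke action it generates a thick
subcategory $\cD_c(K\bs LX)^{\Sat}$. We use \cite[Conjecture 7.5.1]{BZSV} in the
following form, which is the hypothesis of \cite{LPY}.

\begin{conjecture}\label{conj}
There is an equivalence
\[
\cD_c(K\bs LX)^{\Sat}\simeq\Perf(\sh(\check M)/\check G)
\]
of module categories over the derived Satake equivalence
$\cD_c(K\bs LG/K)\simeq\Perf(\gd^*[2]/\check G)$, and it takes $\IC_0$ to the
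structure sheaf.
\end{conjecture}

\subsection{Main result}
Let $r:I\bs LX\to K\bs LX$ be the projection. Under the affine Hecke action,
$r^!\IC_0$ generates a thick subcategory $\cD_c(I\bs LX)^{\Sat}$. Devalapurkar
\cite[Conjecture 3.4.14]{Dev24} predicted that it is described by the derived
fibre product
\[
\check Y:=\gt^*(2)\times^{\mathbf R}_{\gd^*(2)}\check M,
\qquad \gt^*(2):=\check G\times^{\check B}\nd^\perp(2).
\]
We give a new proof of the main theorem of Lin, Pham and Yu \cite{LPY}.

\begin{theorem}\label{thm:main}
If Conjecture~\ref{conj} holds for $X$, there is an equivalence
\[
\mathbb L^{\Sat}:\cD_c(I\bs LX)^{\Sat}\simeq\Perf(\sh(\check Y)/\check G)
\]
with the following properties.
\begin{enumerate}
\item (Pointing condition.) It takes $r^!\IC_0$ to the structure sheaf.
\item (Affine Hecke module structure.) It intertwines the actions of the two
sides of the monoidal equivalence
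\begin{equation}\label{eq:end}
\End_{\cD_c(K\bs LG/K)}\bigl(\cD_c(I\bs LG/K)\bigr)\simeq
\End_{\Perf(\gd^*[2]/\check G)}\bigl(\Perf(\gt^*[2]/\check G)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

The actions in (2) are those of \cite{LPY}: each side of $\mathbb L^{\Sat}$ is
shown to be a relative tensor product, and endofunctors act on its first factor.
The varieties for which Conjecture~\ref{conj} is known are listed in
\cite[\S1.2]{LPY}. See \cite{Che26} for an application to loop symmetric
spaces, and \cite{TY26} for a quantum variant of the Iwahori conjecture.

\subsection{Strategy of the proof}
As in \cite{LPY}, the main point is that convolution induces an equivalence
\begin{equation}\label{eq:raising}
\cD_c(I\bs LG/K)\otimes_{\cD_c(K\bs LG/K)}\cD_c(K\bs LX)^{\Sat}
\xrightarrow{\ \sim\ }\cD_c(I\bs LX)^{\Sat}.
\end{equation}
Lin, Pham and Yu reach \eqref{eq:raising} in three steps. They first apply a
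theorem of Campbell and Dhillon \cite[Theorem 3.1.5]{CD21} to embed a tensor
product of presentable categories in $\cD(I\bs LX)$. Coherent objects need not
be compact, so they next compare that tensor product with a renormalized one,
using the rigidity of the renormalized Satake category \cite[\S4]{LPY}. Finally
they identify the image by computing a categorical trace for $BB\to BG$
\cite[\S5]{LPY}.

We prove \eqref{eq:raising} directly. Suppose that a kernel
$\cF\in\cD_c(I\bs LG/K)$ has a right adjoint $\cF^\vee\in\cD_c(K\bs LG/I)$.
Then the formula
\[
\Hom(\cF*\cG,\ \cF'*\cG')=\Hom\bigl(\cG,\ (\cF^\vee*\cF')*\cG'\bigr)
\]
holds in the source of \eqref{eq:raising} and in its target, and its right side
is computed in the same spherical category in both cases. So full faithfulness
follows once we have enough kernels with adjoints. Bott--Samelson kernels have
adjoints because partial flag varieties are smooth and proper, and they generate
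by the Bruhat decomposition. They are obtained from the base point by the affine
Hecke action, so the same generators also determine the image. No finiteness
property of $LX$ or of its sheaves enters this argument.

The ingredients have precedents. Adjoints of convolution functors appear in
\cite[Proposition 22.10.1]{FG06}. Proving full faithfulness by moving
Bott--Samelson objects across a Hom is a standard device of Soergel theory; see
\cite{Soe00}, or \cite[\S7.5]{San26} for a recent instance. The closest argument
is \cite[\S4.4]{LPY}, where invertible standard objects and the adjunction for
$I\bs\Gr\to K\bs\Gr$ are used to compare the two tensor products with each
other. Our observation is that the adjoints are themselves kernels, so they act
on sheaves on $LX$ too. An argument of this kind therefore applies to the
convolution functor itself, and the three steps above can be omitted.

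Our passage to the spectral side follows \cite[\S6]{LPY}. It has the same
external input, namely the derived Satake and Arkhipov--Bezrukavnikov--Ginzburg
equivalences. These do not involve $X$, and they are already needed to state
\eqref{eq:end}.

\subsection{Organization}
Section~\ref{sec:conv} fixes conventions, and Section~\ref{sec:satake} states
the equivalences that we quote. Section~\ref{sec:aut} contains the new argument,
which proves \eqref{eq:raising}. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\subsection{Notations}
All categories are stable $\mathbb C$-linear $\infty$-categories, and $\Hom$
denotes morphisms in the homotopy category. We put $\Gr=LG/K$ and fix a maximal
torus $T\subset B$, with Weyl group $W$. The extended affine Weyl group is
$W_{\rm ext}=W_{\rm aff}\rtimes\Omega$, where $\Omega$ consists of the elements
of length zero. A simple affine reflection $s$ determines the parahoric subgroup
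$J_s=I\cup IsI$, with $J_s/I\simeq\mathbb P^1$. The letters $J,J'$ denote
parahoric subgroups containing $I$. We write $\nd$ for the Lie algebra of the
unipotent radical of $\check B$. The symbol $(2)$ means that $\mathbb G_m$
scales a vector space, or the fibres of a vector bundle, with weight two.

\section{Conventions}\label{sec:conv}

\subsection{Generation}
Small categories are assumed idempotent complete. The thick span
$\Thick(\Sigma)$ of a set of objects $\Sigma$ is the smallest full stable
subcategory that contains $\Sigma$ and is closed under retracts.

\begin{lemma}\label{lem:thick}
Let $\cM=\Thick(\Sigma)$ be a small category and $\Phi$ an exact functor on
$\cM$. Suppose that $\Hom(x,y)\to\Hom(\Phi x,\Phi y)$ is bijective for all
$x\in\Sigma$ and $y\in\cM$. Then $\Phi$ is fully faithful, with essential image
$\Thick(\Phi\Sigma)$.
\end{lemma}

\begin{proof}
By the five lemma, the objects $x$ for which the map is bijective for all $y$
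form a thick subcategory. Hence $\Phi$ is fully faithful. Its image is then
stable, and is closed under retracts because $\cM$ is idempotent complete.
\end{proof}

For small right and left modules $\cM,\cN$ over a small monoidal category $\cA$,
we put
\[
\cM\otimes_\cA\cN:=\bigl(\Ind\cM\otimes_{\Ind\cA}\Ind\cN\bigr)^\omega .
\]
This category is the thick span of the pure tensors $m\otimes n$
\cite[Chapter 1, Corollary 8.7.4]{GR17}. By the universal property of the bar
construction, an $\cA$-balanced biexact functor from $\cM\times\cN$ to a
presentable category induces an exact functor on $\cM\otimes_\cA\cN$.

\subsection{Shearing}\label{ssec:shear}
For a complex with a weight grading $V=\bigoplus_wV_w$, put
$\sh V=\bigoplus_wV_w[w]$. The isomorphisms
$V_a[a]\otimes V'_b[b]\simeq(V_a\otimes V'_b)[a+b]$ make $\sh$ monoidal. They
commute with the symmetry up to the sign $(-1)^{ab}$. In particular, $\sh$
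respects the interchange of two factors whenever one of them has only even
weights.

Let $H$ be an affine algebraic group, and write $\Rep H=\mathrm{QCoh}(BH)$. The
sheared category of \cite[\S6.3]{BZSV} depends only on the graded quotient
stack. For an $H$-equivariant weight-graded commutative dg algebra $C$, it is
\begin{equation}\label{eq:shear}
\Perf(\sh(\Spec C)/H)=\LMod_{\sh C}(\Rep H)^\omega .
\end{equation}
The module category on the right is compactly generated by the free modules on
finite-dimensional representations. Its structure sheaf is the free module
$\sh C$. We abbreviate $\sh(E(2))$ to $E[2]$.

\subsection{Categorical actions}\label{ssec:actions}
We use the formalism of \cite{Ras,Ber17}. An \emph{$LG$-category} is a
presentable module category over $\cD^*(LG)$. The main example is
$\cD(LX)=\cD^!(LX)$. Since $\cD(LG/J)$ is induced from the trivial $J$-category,
the invariants of an $LG$-category $\cC$ are
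\[
\cC^J=\Fun_{LG}(\cD(LG/J),\cC).
\]
The underlying object of such a functor is its value on the delta sheaf
$\delta_e$ at the base point. For $\cC=\cD(LX)$ we have $\cC^J=\cD(J\bs LX)$.
An equivariant $\cD$-module is \emph{coherent} if its underlying $\cD$-module is
compact, and $\cD_c$ denotes the thick subcategory of coherent objects.

In particular, an object $\cE\in\cD(J\bs LG/J')$ is an equivariant functor
$\cD(LG/J)\to\cD(LG/J')$. Precomposition with this functor is the convolution
\[
\cE*(-):\cC^{J'}\longrightarrow\cC^J .
\]
Being a composition of functors, convolution is coherently associative and
unital. We call the objects of
\[
\cH_{J,J'}:=\cD_c(J\bs LG/J')
\]
\emph{kernels}, and write $\mathbf 1_J$ for the unit of $\cH_{J,J}$. A kernel is
supported on finitely many $J$-orbits in $LG/J'$, so it is holonomic. The
convolution of two kernels is the direct image of their twisted product under a
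map of projective varieties, so it is again a kernel.

\section{The Satake categories and the spectral equivalences}\label{sec:satake}

\begin{definition}\label{def:sat}
The Satake subcategories are
\[
\cD_c(K\bs LX)^{\Sat}=\Thick(\cH_{K,K}*\IC_0),\qquad
\cD_c(I\bs LX)^{\Sat}=\Thick(\cH_{I,I}*r^!\IC_0).
\]
\end{definition}

\begin{remark}
We form these spans in $\cD$, while \cite{LPY} forms them in the thick
subcategory $\cD_c$. The results agree because the generators are coherent. Our
proof does not use this fact, but we recall the reason. Let $\cG$ be coherent,
and let $\cE$ be a kernel supported on a projective variety $Z$. The underlying
object of $\cE*\cG$ is the direct image of $\cE\,\tilde\boxtimes\,\cG$ along
$Z\times LX\to LX$. Cover $Z$ by finitely many open sets $U$ that lift to $LG$.
Over each of them, an automorphism of $U\times LX$ identifies
$\cE\,\tilde\boxtimes\,\cG$ with the compact object $\cE|_U\boxtimes\cG$. So the
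twisted product is compact, and its direct image is compact since $Z$ is proper.
\end{remark}

On the spectral side we use three graded algebras:
\[
R_0=\cO(\gd^*(2))=\Sym(\gd(-2)),\qquad
S_0=R_0\otimes\textstyle\bigwedge\nd,\qquad A_0=\cO(\check M).
\]
Here $S_0$ is the $\check B$-equivariant Koszul resolution of
$\cO(\nd^\perp(2))=R_0/(\nd)$, with $\nd$ in degree $-1$ and weight $-2$. Let
$R,S,A$ be their shears. The algebras $R_0$ and $S_0$ have even weights. By
\S\ref{ssec:shear}, $R$ and $S$ are therefore commutative, and the map $R\to A$
given by the moment map is central. Put
\[
\cV=\Mod_R(\Rep\check G),\qquad \cW=\Mod_S(\Rep\check B).
\]
Then $A$ is an associative algebra in $\cV$, and \eqref{eq:shear} reads
\begin{equation}\label{eq:VW}
\begin{gathered}
\Perf(\gd^*[2]/\check G)=\cV^\omega,\qquad
\Perf(\gt^*[2]/\check G)=\cW^\omega,\\
\Perf(\sh(\check M)/\check G)=\LMod_A(\cV)^\omega .
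\end{gathered}
\end{equation}
The category $\cV$ acts on $\LMod_A(\cV)$ by $\otimes_R$; this is the action
meant in Conjecture~\ref{conj}. It acts on $\cW$ through the symmetric monoidal
functor $S\otimes_R(-):\cV\to\cW$.

\begin{theorem}[Derived Satake and Arkhipov--Bezrukavnikov--Ginzburg]\label{thm:abg}
There is a monoidal equivalence $\Sat_K:\cH_{K,K}\simeq\cV^\omega$, and an
equivalence $\Sat_I:\cH_{I,K}\simeq\cW^\omega$ of right module categories over
$\Sat_K$. The functor $\Sat_I$ takes the delta sheaf at the base point of $\Gr$
to the structure sheaf.
\end{theorem}

These equivalences go back to \cite{BF08} and \cite{ABG04}. For the form stated
here, see \cite[Theorem 6.12.3, Corollary 8.10.1.1, \S9.4]{CR23} and
\cite[Lemmas 3.1.6, 3.1.7]{BC22}, together with
\cite[Proposition 5.2.2, \S5.4]{Gai18}. This is the form in which \cite{LPY}
quotes them, and we take these references from there.

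\section{Relative tensor products of automorphic categories}\label{sec:aut}

The goal of this section is the following statement about arbitrary
$LG$-categories. For $\cC=\cD(LX)$ and $\cG_0=\IC_0$ it gives
\eqref{eq:raising}.

\begin{theorem}\label{thm:raising}
Let $\cC$ be an $LG$-category and $\cG_0\in\cC^K$. Let
$\cT=\Thick(\cH_{K,K}*\cG_0)$, and let $r^!:\cC^K\to\cC^I$ be the forgetful
functor. Then convolution induces an $\cH_{I,I}$-linear equivalence
\[
\Phi:\cH_{I,K}\otimes_{\cH_{K,K}}\cT\xrightarrow{\ \sim\ }
\Thick(\cH_{I,I}*r^!\cG_0)\subset\cC^I .
\]
\end{theorem}

\subsection{Bott--Samelson kernels}
A \emph{right adjoint} of a kernel $\cE\in\cH_{J,J'}$ is a kernel
$\cE^\vee\in\cH_{J',J}$ with maps
\[
\eta:\mathbf 1_{J'}\to\cE^\vee*\cE,\qquad
\epsilon:\cE*\cE^\vee\to\mathbf 1_J
\]
that satisfy the triangle identities up to homotopy. If $\cE$ and $\cE'$ have
right adjoints, then $\cE'^\vee*\cE^\vee$ is a right adjoint of $\cE*\cE'$.

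Let $q:LG/I\to LG/J$ be the projection. The equivariant functors $q_*$ and $q^!$
are given by the kernels
\[
\cP_J=\delta_e\in\cH_{I,J},\qquad \cQ_J=\omega_{J/I}\in\cH_{J,I}.
\]
Since $q_*\delta_e=\delta_e$, convolution with $\cP_J$ is the forgetful functor
$\cC^J\to\cC^I$. In particular $\cP_K*(-)=r^!$. For a simple affine reflection
$s$, put
\[
\cB_s:=\cP_{J_s}*\cQ_{J_s}=\omega_{J_s/I}\in\cH_{I,I}.
\]
For $\tau\in\Omega$, let $\delta_\tau\in\cH_{I,I}$ be the kernel of the right
translation $gI\mapsto g\tau I$.

\begin{definition}
A \emph{Bott--Samelson kernel} is an object of $\cH_{I,K}$ of the form
\begin{equation}\label{eq:bs}
\cB_{s_1}*\cdots*\cB_{s_l}*\delta_\tau*\cP_K,\qquad l\geq0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:adj}
Every Bott--Samelson kernel has a right adjoint.
\end{lemma}

\begin{proof}
The kernel $\delta_\tau$ is invertible, so it suffices to treat $\cP_J$ and
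$\cQ_J$. The variety $J/I$ is smooth and projective, say of dimension $d$. For
the map $p:J/I\to\mathrm{pt}$ we thus have $p^![-2d]\dashv p_*\dashv p^!$. The
units and counits commute with base change, so these are adjunctions of
$J$-categories. Applying $\cD^*(LG)\otimes_{\cD^*(J)}(-)$ gives adjunctions of
$LG$-categories
\[
q^![-2d]\dashv q_*\dashv q^! .
\]
Convolution of kernels is composition of functors in the opposite order, which
exchanges left and right adjoints. Hence $\cP_J^\vee=\cQ_J[-2d]$ and
$\cQ_J^\vee=\cP_J$.
\end{proof}

\begin{lemma}\label{lem:gen}
The thick span $\cS$ of the Bott--Samelson kernels is all of $\cH_{I,K}$.
\end{lemma}

\begin{proof}
Let $O\subset\Gr$ be an $I$-orbit. Write $O=IwK/K$ with $w\in W_{\rm ext}$ of
minimal length in $wW$, and choose a reduced expression $w=s_1\cdots s_l\tau$.
The kernel \eqref{eq:bs} for this expression is $\cF_O=f_*\omega_D$, where
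\[
f:D=J_{s_1}\times^I\cdots\times^IJ_{s_l}/I\longrightarrow\Gr,\qquad
[g_1,\dots,g_l]\longmapsto g_1\cdots g_l\tau K
\]
is the Demazure resolution of $\overline O$. The map $f$ is an isomorphism over
$O$. So $\cF_O$ is supported on $\overline O$ and restricts to $\omega_O$ on $O$.

Let $Z\subset\Gr$ be a closed union of finitely many $I$-orbits. We show by
induction on their number that every kernel $\cF$ supported on $Z$ lies in
$\cS$; the case $Z=\emptyset$ is trivial. Let $j:O\hookrightarrow Z$ be an open
orbit. The fibre of $\cF\to j_*j^!\cF$ is holonomic and supported on
$Z\smallsetminus O$, so it lies in $\cS$. Therefore
\[
\cF\in\cS\iff j_*j^!\cF\in\cS .
\]
Taking $\cF=\cF_O$ shows that $j_*\omega_O\in\cS$. The stabilizer of $wK$ in $I$
is an extension of $T$ by a pro-unipotent group, so it is connected. For any
$\cF$, the object $j^!\cF$ is therefore a finite iterated extension of shifts of
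$\omega_O$. Hence $j_*j^!\cF\in\cS$, and so $\cF\in\cS$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:raising}}
For $J\in\{I,K\}$, convolution induces a functor
\[
\Phi_J:\cM_J:=\cH_{J,K}\otimes_{\cH_{K,K}}\cT\longrightarrow\cC^J .
\]
A kernel $\cE\in\cH_{J,J'}$ acts on the first factor and gives a functor
$\cE*(-):\cM_{J'}\to\cM_J$. Associativity of convolution provides isomorphisms
\begin{equation}\label{eq:linear}
\Phi_J(\cE*y)\simeq\cE*\Phi_{J'}(y).
\end{equation}
They are natural in $\cE$ and $y$, and coherently compatible with units and with
convolution of kernels. In particular $\Phi=\Phi_I$ is $\cH_{I,I}$-linear. At
the spherical level, $\cM_K=\cT$ and $\Phi_K$ is the inclusion of the full
subcategory $\cT\subset\cC^K$. The functor $\cF*(-):\cT\to\cM_I$ takes $\cG$ to
the pure tensor $\cF\otimes\cG$.

Let $\cF$ be a Bott--Samelson kernel, and let $\cF^\vee$ be a right adjoint with
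unit $\eta$, as provided by Lemma~\ref{lem:adj}. For $\cG\in\cT$ and
$y\in\cM_I$, consider the square
\[
\begin{tikzcd}[column sep=large]
\Hom_{\cM_I}(\cF\otimes\cG,\,y)\arrow[r,"\Phi_I"]\arrow[d,"\simeq"']&
\Hom_{\cC^I}(\cF*\cG,\,\Phi_I y)\arrow[d,"\simeq"]\\
\Hom_{\cT}(\cG,\,\cF^\vee*y)\arrow[r,"\Phi_K"]&
\Hom_{\cC^K}(\cG,\,\cF^\vee*\Phi_I y).
\end{tikzcd}
\]
Both vertical maps are $u\mapsto(\cF^\vee*u)\circ(\eta*\cG)$, and they are
bijective by the triangle identities. The square commutes by \eqref{eq:linear},
applied to $\cF$, $\cF^\vee$ and $\eta$. The bottom map is bijective because
$\Phi_K$ is fully faithful. Hence the top map is bijective.

By Lemma~\ref{lem:gen}, these objects $\cF\otimes\cG$ thickly generate $\cM_I$.
Lemma~\ref{lem:thick} now shows that $\Phi$ is fully faithful, with image
\[
\Thick(\cH_{I,K}*\cT)=\Thick(\cH_{I,K}*\cG_0)
=\Thick(\cH_{I,I}*\cP_K*\cG_0).
\]
The first equality follows from the definition of $\cT$. The second holds
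because $\cH_{I,K}=\Thick(\cH_{I,I}*\cP_K)$, again by Lemma~\ref{lem:gen}. Since
$\cP_K*\cG_0=r^!\cG_0$, the proof is complete. \qed

\section{Proof of the main theorem}\label{sec:proof}

It remains to compute the tensor product on the spectral side. The next lemma is
the sheared form of \cite[Proposition 4.1]{BZFN} that also appears in
\cite[\S6]{LPY}. We derive it from the following general fact
\cite[Theorem 4.8.4.6]{HA}. If $A$ is an algebra in a presentable monoidal
category $\cV$, and $\cW$ is a presentable right $\cV$-module, then the action
induces an equivalence
\begin{equation}\label{eq:lurie}
\cW\otimes_\cV\RMod_A(\cV)\simeq\RMod_A(\cW).
\end{equation}

\begin{lemma}\label{lem:spec}
There is an equivalence
\[
\Perf(\gt^*[2]/\check G)\otimes_{\Perf(\gd^*[2]/\check G)}
\Perf(\sh(\check M)/\check G)\simeq\Perf(\sh(\check Y)/\check G)
\]
that takes $\cO\otimes\cO$ to $\cO$.
\end{lemma}

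\begin{proof}
The algebra $S_0$ is semifree over $R_0$, so as graded stacks
\[
\check Y/\check G=\bigl(\nd^\perp(2)\times^{\mathbf R}_{\gd^*(2)}\check M\bigr)/\check B
=\Spec(S_0\otimes_{R_0}A_0)/\check B .
\]
The only interchange needed to multiply in $S_0\otimes_{R_0}A_0$ is that of
$A_0$ with $S_0$, which has even weights. By \S\ref{ssec:shear}, the shear of
this algebra is therefore $S\otimes_RA$. This is also the derived tensor
product, since $S$ is semifree over $R$. So it is the image of $A$ under
$\cV\to\cW$. Our $\cV$ is symmetric monoidal, and \eqref{eq:lurie} applied to
$A^{\rm op}$ gives
\[
\cW\otimes_\cV\LMod_A(\cV)\simeq\LMod_{S\otimes_RA}(\cW)
=\LMod_{S\otimes_RA}(\Rep\check B).
\]
The pure tensor of $S$ and $A$ goes to the free module $S\otimes_RA$. The
categories $\cV$, $\cW$ and $\LMod_A(\cV)$ are the ind-completions of the
categories in \eqref{eq:VW}. Passing to compact objects proves the lemma.
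\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\mathbb L^{\Sat}$ as the composite
\begin{align*}
\cD_c(I\bs LX)^{\Sat}
&\simeq\cH_{I,K}\otimes_{\cH_{K,K}}\cD_c(K\bs LX)^{\Sat}\\
&\simeq\Perf(\gt^*[2]/\check G)\otimes_{\Perf(\gd^*[2]/\check G)}
\Perf(\sh(\check M)/\check G)\\
&\simeq\Perf(\sh(\check Y)/\check G).
\end{align*}
The first equivalence is Theorem~\ref{thm:raising} for $\cC=\cD(LX)$ and
$\cG_0=\IC_0$. The second is the tensor product, over $\Sat_K$, of $\Sat_I$ with
the equivalence of Conjecture~\ref{conj}. The third is Lemma~\ref{lem:spec}.

Along this chain we have
\[
r^!\IC_0\longmapsto\cP_K\otimes\IC_0\longmapsto\cO\otimes\cO\longmapsto\cO,
\]
which proves (1).

For (2), the equivalence \eqref{eq:end} is conjugation by the module equivalence
$\Sat_I$. Its two sides act on the first factors of the two tensor products
above, and these actions are transported to the source and target of
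$\mathbb L^{\Sat}$ by the first and third equivalences. The second equivalence
is $\Sat_I$ on the first factor, so it intertwines the actions. Moreover, $\Phi$
is $\cH_{I,I}$-linear. The action on $\cD_c(I\bs LX)^{\Sat}$ therefore restricts
along $\cH_{I,I}\to\End_{\cH_{K,K}}(\cH_{I,K})$ to the usual convolution action
of the affine Hecke category.
\end{proof}

\end{document}
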